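# A short proof of the coloring theorem for line arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose et al. proved that the worst-case number of colors needed to color a simple arrangement of $n$ lines with no monochromatic cell lies between $\Omega(\log n/\log\log n)$ and $O(\sqrt n)$. We give a short, self-contained proof. The lower bound, which is the harder half, takes one application of the pigeonhole principle and comes out as $\Omega(n^{1/4})$. This also improves the bounds for this problem that have been obtained with hypergraph containers.

## 1. Introduction

An arrangement of lines in the plane is *simple* if every two lines cross and no three are concurrent. Its *cells* are the components of the complement of the lines, bounded or not. A coloring of the lines is *proper* if no cell has all its sides of one color. For $n\ge2$, let $\chi(n)$ be the least $k$ such that every simple arrangement of $n$ lines has a proper $k$-coloring.

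The main theorem of Bose, Cardinal, Collette, Hurtado, Korman, Langerman and Taslakian [3] is
$$\Omega(\log n/\log\log n)\ \le\ \chi(n)\ \le\ 2\sqrt n+O(1). \tag{$*$}$$

### Previous work

Ackerman, Pach, Pinchasi, Radoičić and Tóth [1] improved the upper bound to $O(\sqrt{n/\log n})$, using results on independent sets in sparse hypergraphs. They also observed that a point lying on exactly three lines becomes a triangular cell after a small perturbation. This observation, together with point–line duality, turns results on collinear triples into lower bounds for $\chi(n)$.

The literature provides the following routes to the lower bound in $(*)$.

| Source | Lower bound | Ingredients |
|---|---|---|
| Bose et al. [3] | $\Omega(\log n/\log\log n)$ | a recursive gadget with a "witness set" of orderings, then a second recursion over those orderings |
| Putterman, Sawhney and Valiant [7], combined with [1] | $\Omega(\log n/\log\log n)$ | an algebraic point set, a case analysis of determinants, the multicolor Ramsey bound for triangles, duality |
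| Balogh and Solymosi [2] | $n^{1/6-o(1)}$ | supersaturation, hypergraph containers, random sparsification, duality |
| Roche-Newton [9], combined with [1] | $n^{1/5-o(1)}$ for infinitely many $n$ | supersaturation, hypergraph containers, random sparsification |

The exponent $1/6$ is the best one recorded in the recent account [8]. The results of [7] and [9] are stated for collinear or concurrent triples, but they transfer immediately.

Chen, Ge and Shu [4] have since improved the related lower bound of [9] on the Hadwiger–Debrunner number $\mathrm{HD}_2(p,3)$ from $p^{5/4-o(1)}$ to $p^{3/2-o(1)}$. That problem allows more than three sets through a point, so their bound does not by itself transfer to cells, although their method may be adaptable.

### What is new

**Theorem 1.** *For every $m\ge1$ there is a simple arrangement of $m^4$ lines in which every set of more than $7m^3$ lines contains the four lines bounding some quadrilateral cell.*

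**Theorem 2.** *Every simple arrangement of $n\ge2$ lines has a proper coloring with $\lceil2\sqrt n\,\rceil+3$ colors.*

**Corollary.** *For all $n\ge2$,*
$$\frac{n}{7\lceil n^{1/4}\rceil^{3}}\ \le\ \chi(n)\ \le\ \lceil2\sqrt n\,\rceil+3 .$$
*The left side is $(1/7-o(1))\,n^{1/4}$, so $(*)$ follows.*

*Proof.* The upper bound is Theorem 2. For the lower bound, put $m=\lceil n^{1/4}\rceil$ and keep any $n$ of the lines from Theorem 1. A cell remains a cell when lines that do not bound it are deleted. Hence every color class of a proper coloring has at most $7m^3$ lines. ∎

The main contribution is the proof of Theorem 1. It uses no recursion, induction, probability or outside theorem. To my knowledge, the exponent $1/4$ is also new.

Two ingredients are borrowed. The idea of finding a monochromatic quadrilateral where two thin bundles of lines cross comes from [3]. The lines $y=ax+b$ that we start from form Elekes's standard example for the Szemerédi–Trotter theorem [5].

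The difficulty in [3] is to make two bundles cross at a place where each has a neighboring pair of lines of one common color. The recursions there serve to force this. We instead lay the bundles along lattice lines, where there are so few relevant places that the pigeonhole principle forces it.

The upper bound is the easier half of $(*)$. In [3] it is obtained by finding a large independent set and iterating. We prove it in one step, with the constant stated in $(*)$, by the counting method of Rosenfeld [10] as applied to hypergraphs by Wanless and Wood [11]. The argument is given in full.

## 2. The lower bound: proof of Theorem 1

Write $[m]=\{1,\dots,m\}$.

**The skeleton.** Start with the $m^3$ lines
$$y=ax+b,\qquad a\in[m],\quad b\in[m^2].$$
Perturb their coefficients to get a simple arrangement of lines $y=f_{a,b}(x)$ in which no crossing has an integer $x$-coordinate. Call it the *skeleton*. Take the perturbation so small that, whenever two of the original lines cross, their crossing point moves by less than $1$.

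**The bundles.** For a small $\varepsilon>0$, replace each skeleton line by the *bundle* of $m$ lines
$$y=f_{a,b}(x)+\varepsilon\,(i^2-ix),\qquad i\in[m].$$
Lines $i$ and $j$ of a bundle cross at $x=i+j$. A third line $h$ of the bundle crosses them at $x=h+i$ and $x=h+j$, which are integers different from $i+j$. So no three lines of a bundle are concurrent, and:

> **(A)** Throughout the strip $|x-(i+j)|<1$, lines $i$ and $j$ are neighbors: no other line of their bundle lies between them.

Around each crossing of the skeleton, draw a closed disc that meets no third skeleton line and no vertical line with integer $x$-coordinate. Choose $\varepsilon$ so small that, for each disc, every line of one of its two bundles crosses every line of the other inside the disc, and no third bundle meets the disc. Lines of the same bundle cross only at integer $x$, hence never in a disc. So the arrangement of all $m^4$ lines is simple, and:

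> **(B)** Inside each disc, the arrangement is an $m\times m$ grid formed by two bundles. Any two neighbors from one bundle and any two neighbors from the other bound a quadrilateral cell.

**The pigeonhole.** Let $S$ be a set of more than $7m^3$ lines. Say that bundle $(a,b)$ *marks* the lattice point $(x,\,ax+b)$ if $x=i+j$ for two distinct lines $i,j$ of this bundle that belong to $S$.

A bundle with $s$ lines in $S$ marks at least $s-1$ different points: fix $i$ and let $j$ vary. So there are at least $|S|-m^3>6m^3$ marks in total. All of them lie in $[2m]\times[3m^2]$, which has only $6m^3$ points. Hence two different bundles mark the same point $(x_0,y_0)$.

The original lines of these two bundles cross at $(x_0,y_0)$. The center of their disc therefore lies in the strip $|x-x_0|<1$. So does the whole disc, since it avoids the lines $x=x_0\pm1$. By (A), each of the two bundles contains two lines of $S$ that are neighbors in this disc. By (B), these four lines bound a cell. ∎

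## 3. The upper bound: proof of Theorem 2

Put $\beta=\sqrt n$ and $k=\lceil2\beta\rceil+3$. Let $\mathcal E$ consist of the following sets of lines:

- each pair of lines that are consecutive in the cyclic order of directions;
- for each bounded cell, the set of lines bounding it.

The two unbounded sides of an unbounded cell lie on a pair of the first kind. So it suffices to find a $k$-coloring in which no member of $\mathcal E$ is monochromatic.

A line $\ell$ belongs to at most two pairs of the first kind, and it contains $n-2$ bounded edges of the arrangement. Of the two cells along such an edge, at most one is a triangle, because the edge determines all three lines of the triangle. Therefore
$$\sum_{e\in\mathcal E,\ \ell\in e}\beta^{\,2-|e|}\ \le\ 2+n\,(\beta^{-1}+\beta^{-2})\ =\ \beta+3. \tag{1}$$

Call a $k$-coloring of a subset $X$ of the lines *good* if no member of $\mathcal E$ contained in $X$ is monochromatic. Let $N(X)$ be the number of good colorings, so that $N(\emptyset)=1$. We prove by induction on $|X|$ that
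$$N(X)\ \ge\ \beta\,N(X-\ell)\qquad\text{for all }\ell\in X. \tag{2}$$

Extend each good coloring of $X-\ell$ to $X$ in all $k$ ways. An extension that is not good is monochromatic on some $e\in\mathcal E$ with $\ell\in e\subseteq X$.

Fix such an $e$ and a line $\ell'\in e-\ell$. An extension that is monochromatic on $e$ is determined by its restriction to $(X\setminus e)\cup\{\ell'\}$, and this restriction is good. That set arises from $X-\ell$ by deleting $|e|-2$ lines. By induction it has at most $\beta^{2-|e|}N(X-\ell)$ good colorings. Summing over $e$ and using (1) gives
$$N(X)\ \ge\ (k-\beta-3)\,N(X-\ell)\ \ge\ \beta\,N(X-\ell).$$
This proves (2). The whole arrangement therefore has at least $\beta^n>0$ good colorings. ∎

This completes the proof of $(*)$.

## 4. Remark: the Ramsey route can also be shortened

Nothing above depends on this section. The idea of Putterman, Sawhney and Valiant [7] is to encode the triangles of a complete graph as collinear triples. For line arrangements, this can be done without determinants or duality.

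Let $q=3\cdot k!$, and let $g_1,\dots,g_q$ be affine functions on $\mathbb R^2$ whose $3q$ coefficients are algebraically independent. For each pair $\{i,j\}$, take the line $\ell_{ij}=\{g_i=g_j\}$. The three lines $\ell_{hi},\ell_{hj},\ell_{ij}$ cross at one point $p$, which depends only on $g_h,g_i,g_j$.

No other line $\ell_{uv}$ passes through $p$. Indeed, we may assume $u\notin\{h,i,j\}$, and then $g_u(p)=g_v(p)$ would express the constant term of $g_u$ rationally in the other coefficients.

Given $n\ge\binom q2$, add generic lines until there are $n$, and perturb slightly to a simple arrangement. Every triple $\ell_{hi},\ell_{hj},\ell_{ij}$ now bounds a triangular cell. Every $k$-coloring of the edges of the complete graph on $3\cdot k!$ vertices has a monochromatic triangle [6], so $\chi(n)>k$. Since $\log\binom q2=O(k\log k)$, this gives $\chi(n)=\Omega(\log n/\log\log n)$.

This route still leaves its counting to the Ramsey bound, which is proved by induction on the number of colors. Section 2 replaces that induction with a single count and obtains a polynomial bound.

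## References

1. E. Ackerman, J. Pach, R. Pinchasi, R. Radoičić and G. Tóth, A note on coloring line arrangements, *Electron. J. Combin.* 21(2) (2014), P2.23.
2. J. Balogh and J. Solymosi, On the number of points in general position in the plane, *Discrete Analysis* 2018:16.
3. P. Bose, J. Cardinal, S. Collette, F. Hurtado, M. Korman, S. Langerman and P. Taslakian, Coloring and guarding arrangements, arXiv:1205.5162 (2012); *Discrete Math. Theor. Comput. Sci.* 15(3) (2013), 139–154.
4. W. Chen, G. Ge and Y. Shu, Hadwiger–Debrunner numbers from rainbow Turán numbers and beyond, arXiv:2611.19281 (2026).
5. G. Elekes, Sums versus products in number theory, algebra and Erdős geometry, in *Paul Erdős and his Mathematics II*, Bolyai Soc. Math. Stud. 11 (2002), 241–290.
6. R. E. Greenwood and A. M. Gleason, Combinatorial relations and chromatic graphs, *Canad. J. Math.* 7 (1955), 1–7.
7. M. Putterman, M. Sawhney and G. Valiant, On infinite sets with no 3 on a line, arXiv:2602.21275 (2026).
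8. Y. Alves Radtke, B. Keszegh and R. Lauff, On triangles in colored pseudoline arrangements, arXiv:2601.20574 (2026).
9. O. Roche-Newton, A general-position problem for planar line arrangements, arXiv:2607.25742 (2026).
10. M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, *Electron. J. Combin.* 27(3) (2020), P3.43.
11. I. M. Wanless and D. R. Wood, A general framework for hypergraph coloring, *SIAM J. Discrete Math.* 36 (2022), 1663–1677.
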